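\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bl}{\bm{\ell}}

\title{An Elementary Derivation of the Distributions of\\ Demmel and Related Condition Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bA$ be an $m\times n$ matrix ($m\ge n$) of independent standard complex Gaussian variables, and let $\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $\bA^*\bA$. Dharmawansa, McKay and Chen determined the densities of $\sum_j\lambda_j/\lambda_1$ and $\sum_j\lambda_j/\lambda_2$, and their limits on the scale $n^3$ when $m-n$ is fixed. We give a short proof of both limit theorems, starting from the joint eigenvalue density. One expansion of a Vandermonde determinant, integrated over a simplex, produces both exact densities as series whose limits can be read off term by term. No Laplace inversion, orthogonal polynomials or Jack polynomials are needed. The densities are shown to converge both pointwise and in $L^1$.
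\end{abstract}

\section{Introduction}

A condition number measures how strongly the solution of a numerical problem reacts to errors in the data, and its distribution for random data indicates how often the problem is hard. For matrix inversion, Demmel \cite{Demmel} studied the quantity $\kappa_D(\bA)=\|\bA\|_F\|\bA^{-1}\|_2$. For rectangular matrices one uses the pseudo-inverse in place of $\bA^{-1}$. Throughout this paper, $\bA\in\mathbb C^{m\times n}$ has independent standard complex normal entries, $\alpha=m-n\ge0$, and $\lambda_1\le\cdots\le\lambda_n$ are the eigenvalues of $\bA^*\bA$. We are concerned with
\[
\kappa_D^2(\bA)=\frac{\sum_{j=1}^n\lambda_j}{\lambda_1}
\qquad\text{and}\qquad
\kappa_E^2(\bA)=\frac{\sum_{j=1}^n\lambda_j}{\lambda_2}.
\]
Ratios of this kind occur in multi-antenna communication \cite{MMSN}. Their reciprocals are the two smallest eigenvalues of a Wishart matrix normalized to have unit trace, and in this form they occur in the study of entanglement \cite{MBL,CLZ}.

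Edelman \cite{Edelman} found the exact and limiting distributions of $\kappa_D(\bA)$ for square matrices. For general $\alpha$, Dharmawansa, McKay and Chen \cite{DMC} obtained the probability density function (p.d.f.) of $\kappa_D^2(\bA)$ as a finite sum \cite[Theorem 3.3]{DMC}. They showed that, for fixed $\alpha$, both ratios are of order $n^3$, with limiting densities given by determinants of Bessel functions \cite[Theorems 4.1 and 6.1]{DMC}. Their proof computes moment generating functions by means of a formula from \cite{Mehta} for averages of characteristic polynomials. This gives determinants of Laguerre polynomials, which are expanded into multiple sums with the help of two further determinant lemmas. A Laplace inversion and a passage to the limit then finish the argument.

The closest other work is that of Chen, Liu and Zhou \cite{CLZ}, who had already found the law of $1/\kappa_D^2(\bA)$ and its limit in a different form. They take a Laplace transform in the trace, insert either the Jack polynomial series of Kaneko and Forrester \cite{Kaneko,Forrester} or a Laguerre determinant, and invert. Akemann and Vivo \cite{AV} identified that limit with a Bessel determinant, and Kumar, Sambasivam and Anand \cite{KSA} also reach the exact law by Laplace inversion. Without the trace normalization, $\lambda_1$ and $\lambda_2$ were treated by Forrester and Hughes \cite{FH}, and general $\lambda_k$ by Damgaard and Nishigaki \cite{DN}. Their limit laws, together with $n^{-2}\sum_j\lambda_j\to1$, imply that the two scaled ratios converge in distribution. That argument, however, leaves the computation to the cited laws and does not by itself give convergence of the densities.

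All of these derivations first solve the problem for the unnormalized eigenvalues in terms of special functions. Here we omit that stage. We work with the normalized eigenvalues from the start and compute the coefficients of their densities directly, in a single lemma that serves both ratios (Lemma~\ref{lem:key}). Each coefficient is an explicit product, from which the scale $n^3$ and the limit are evident. This proves Theorems 3.3, 4.1 and 6.1 of \cite{DMC} as stated there, and gives an explicit p.d.f.\ of $\kappa_E^2(\bA)$ for finite $n$. We also justify the interchanges of limits and obtain convergence in $L^1$. The only result on random matrices that we quote is the joint eigenvalue density.

Two steps are borrowed from the work above: we measure the larger eigenvalues from the one under study, as in \cite{FH,DN}, and we take limits term by term, as in \cite{CLZ,DMC}. The origins of Lemma~\ref{lem:key} are discussed after its proof.

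\section{Preliminaries}

We use the notation
\[
N=mn,\qquad c_a=\prod_{i=0}^{a-1}i!,\qquad [a]_j=a(a-1)\cdots(a-j+1),\qquad \Delta(\mathbf x)=\prod_{i<k}(x_k-x_i).
\]
Also $\tau_+=\max(\tau,0)$, and $|\bj|$ is the sum of the entries of $\bj$. Empty products and determinants equal $1$, we set $1/a!=0$ for integers $a<0$, and terms with zero coefficient are omitted from all sums. Let $\mathcal C_M=\{0<y_1<\cdots<y_M\}$. Let $\mathcal S_M(\tau)$ be the slice of $\mathcal C_M$ on which $|\by|=\tau$, with the measure $dy_1\cdots dy_{M-1}$ (a unit mass if $M=1$).

\begin{theorem}[James \cite{James}]
The vector $(\lambda_1,\ldots,\lambda_n)$ has the density
$\frac{c_\alpha}{c_nc_m}\Delta^2(\bm\lambda)\prod_{k}\lambda_k^\alpha e^{-\lambda_k}$ on $\mathcal C_n$.
\end{theorem}

Put $u_k=\lambda_k/|\bm\lambda|$, so that $\kappa_D^2(\bA)=1/u_1$ and $\kappa_E^2(\bA)=1/u_2$. The substitution $\bm\lambda=\rho\mathbf u$ separates off the factor $\rho^{N-1}e^{-\rho}\,d\rho$. Hence $\mathbf u$ has the density
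\begin{equation}\label{eq:u}
B\,\Delta^2(\mathbf u)\prod_{k=1}^nu_k^\alpha\quad\text{on }\mathcal S_n(1),
\qquad B=\frac{(N-1)!\,c_\alpha}{c_nc_m}.
\end{equation}
Similarly, if $P$ is a homogeneous polynomial and $\tau>0$, then
\begin{equation}\label{eq:hom}
\int_{\mathcal S_M(\tau)}P=\frac{\tau^\nu}{\nu!}\int_{\mathcal C_M}P(\by)e^{-|\by|}\,d\by,\qquad \nu=\deg P+M-1.
\end{equation}
Indeed, the left side is a constant times $\tau^\nu$, and integrating against $e^{-\tau}d\tau$ determines the constant.

Both densities will be expressed through the integral
\[
J(\tau;\bs)=\int_{\mathcal S_M(\tau)}\Delta^2(\by)\prod_{k=1}^M\Bigl(y_k^2\prod_{i=1}^p(y_k+s_i)\Bigr),\qquad M\ge1,\ p\ge0.
\]
It is a polynomial in $\bs=(s_1,\ldots,s_p)$, and it vanishes for $\tau\le0$.

\begin{lemma}\label{lem:key}
Let $d=M+p-1$ and $\nu=M(d+3)-1+\binom p2-|\br|$. Then
\begin{equation}\label{eq:key}
\Delta(\bs)J(\tau;\bs)=c_{d+1}c_{d+3}\sum_{\br\in\{0,\ldots,d\}^p}\Delta(\br)\,\frac{\tau_+^\nu}{\nu!}\prod_{i=1}^p\frac{s_i^{r_i}}{r_i!\,(r_i+2)!\,(d-r_i)!}.
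\end{equation}
\end{lemma}

\begin{proof}
Expand the Vandermonde determinant in $y_1,\ldots,y_M,-s_1,\ldots,-s_p$ along its last $p$ columns. After the common sign $(-1)^{Mp+\binom p2}$ is canceled, this gives
\begin{equation}\label{eq:cauchy}
\Delta(\by)\Delta(\bs)\prod_{k,i}(y_k+s_i)=\sum_{R}\det[y_k^{q_i}]\,\det[s_k^{r_i}].
\end{equation}
Here $R=\{r_1<\cdots<r_p\}$ runs over the $p$-element subsets of $\{0,\ldots,d\}$, and $Q=\{q_1<\cdots<q_M\}$ is its complement.

Multiply \eqref{eq:cauchy} by $\Delta(\by)\prod_ky_k^2$ and integrate over $\mathcal S_M(\tau)$. The term indexed by $R$ has degree $\nu-M+1$ in $\by$. So by \eqref{eq:hom} we only need
\[
\int_{\mathcal C_M}\det[y_k^{q_i}]\,\Delta(\by)\prod_ky_k^2e^{-y_k}\,d\by
=\det\bigl[(q_k+i+1)!\bigr]_{i,k=1}^M
=\Delta(Q)\prod_{q\in Q}(q+2)!.
\]
For the first equality, use symmetry to replace $\mathcal C_M$ by $(0,\infty)^M$ and $\det[y_k^{q_i}]$ by its diagonal term, and integrate $\Delta(\by)=\det[y_k^{i-1}]$ column by column. The second equality holds because $(q+i+1)!/(q+2)!$ is a monic polynomial in $q$ of degree $i-1$.

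To express the result through $R$, let $\Pi=\prod_{q\in Q,\,r\in R}|q-r|$. Grouping the differences of the integers $0,\ldots,d$ shows that
\[
c_{d+1}=\Delta(Q)\Delta(R)\,\Pi,\qquad \prod_{r\in R}r!\,(d-r)!=\Delta^2(R)\,\Pi .
\]
Since also $\prod_{q=0}^d(q+2)!=c_{d+3}$, we obtain
\[
\Delta(Q)\prod_{q\in Q}(q+2)!=\frac{c_{d+1}c_{d+3}\,\Delta(R)}{\prod_{r\in R}r!\,(r+2)!\,(d-r)!}.
\]
Finally, $\Delta(R)\det[s_k^{r_i}]$ is the sum of $\Delta(\br)\prod_is_i^{r_i}$ over all orderings $\br$ of $R$.
\end{proof}

\begin{remark}
The identities in this proof are classical. Formula \eqref{eq:cauchy} is the dual Cauchy identity \cite[Section I.4]{Macdonald}, which Bump and Gamburd \cite{BG} used to average characteristic polynomials over the compact classical groups. The lemma can be viewed as a fixed-trace form, for complex matrices, of the series of Kaneko and Forrester \cite{Kaneko,Forrester}. The point is that this case needs none of their theory.
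\end{remark}

We shall need $J$ at points where several $s_i$ coincide. For any polynomial $P$ in $a$ variables,
\begin{equation}\label{eq:rule}
\prod_{i=1}^a\partial_{s_i}^{\,i-1}\bigl(\Delta(\bs)P(\bs)\bigr)\Big|_{\bs=(x,\ldots,x)}=c_a\,P(x,\ldots,x).
\end{equation}
This is because $\Delta(\bs)$ is homogeneous of degree $\binom a2$ in the variables $s_i-x$, so that all $\binom a2$ derivatives must fall on it. For a vector $\bl$ of $p$ positive integers, define the weights
\[
w(\bj)=\frac{\Delta(\bl+\bj)}{\prod_{i=1}^pj_i!\,(j_i+\ell_i+1)!},\qquad \bj\in\{0,1,2,\ldots\}^p,
\]
which do not depend on $n$. Differentiating \eqref{eq:key} and writing $r_i=j_i+\ell_i-1$ gives
\begin{equation}\label{eq:diff}
\prod_{i=1}^p\partial_{s_i}^{\,\ell_i-1}\bigl(\Delta(\bs)J(\tau;\bs)\bigr)
=c_{d+1}c_{d+3}\sum_{\bj}w(\bj)\,\frac{\tau_+^\nu}{\nu!}\prod_{i=1}^p\frac{s_i^{j_i}}{(d+1-\ell_i-j_i)!}.
\end{equation}

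Lastly, the limiting densities are stated in \cite{DMC} in terms of the functions
\begin{equation}\label{eq:G}
G_{i,l}(t)=\sum_{a=0}^{i-1}\sum_{q=0}^a\mathtt S_a^{(q)}\binom{i-1}{a}\,l^{\,i-1-a}\,t^{(q-l-1)/2}\,I_{q+l+1}(2\sqrt t).
\end{equation}
Here $I_k(2\sqrt t)=\sum_{j\ge0}t^{j+k/2}/(j!\,(j+k)!)$ is the modified Bessel function, and the Stirling numbers $\mathtt S_a^{(q)}$ are defined by $j^a=\sum_q\mathtt S_a^{(q)}[j]_q$.

\section{Exact p.d.f.\ of $\kappa_D^2(\bA)$}

In this section and the next, $\bl=(1,2,\ldots,\alpha)$ and
\[
\gamma_1(\bj)=[m]_{\alpha+1}\,[N-1]_{\alpha+1+|\bj|}\prod_{l=1}^\alpha[m-1-l]_{j_l}.
\]

\begin{theorem}\label{th:exact1}
For $n\ge2$, the p.d.f.\ of $u_1=1/\kappa_D^2(\bA)$ is the finite sum
\begin{equation}\label{eq:g1}
g_1(x)=\sum_{\bj}w(\bj)\gamma_1(\bj)\,x^{\alpha+|\bj|}(1-nx)_+^{N-2-\alpha-|\bj|},\qquad x>0.
\end{equation}
Equivalently, $\kappa_D^2(\bA)$ has the p.d.f.
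\begin{equation}\label{eq:f1}
\xi^{-N}\sum_{\bj}w(\bj)\gamma_1(\bj)\,(\xi-n)_+^{N-2-\alpha-|\bj|},\qquad \xi>0.
\end{equation}
\end{theorem}

\begin{proof}
In \eqref{eq:u}, put $u_1=x$ and $u_{k+1}=x+y_k$. Integrating over $\by$ gives
\[
g_1(x)=B\,x^\alpha J(1-nx;x,\ldots,x),\qquad M=n-1,\quad p=\alpha .
\]
By \eqref{eq:rule}, this value of $J$ is $1/c_\alpha$ times the right side of \eqref{eq:diff}, where now $d=m-2$ and $\nu=N-2-\alpha-|\bj|$. The constant in front is
\[
\frac{B\,c_{m-1}c_{m+1}}{c_\alpha}=(N-1)!\,\frac{m!\,c_{m-1}}{c_n}=(N-1)!\,[m]_{\alpha+1}\prod_{l=1}^\alpha(m-1-l)!.
\]
Dividing it by $\nu!\prod_l(m-1-l-j_l)!$ gives $\gamma_1(\bj)$, which proves \eqref{eq:g1}. Formula \eqref{eq:f1} is $\xi^{-2}g_1(1/\xi)$.
\end{proof}

\begin{remark}
In terms of Pochhammer symbols, $[m-1-l]_j=(-1)^j(-m+l+1)_j$ and $(j+l+1)!=(l+1)!\,(l+2)_j$. With these substitutions, \eqref{eq:f1} is term by term the formula of \cite[Theorem 3.3]{DMC}. For $\alpha=0$ it is Edelman's density $n(n^2-1)\xi^{-n^2}(\xi-n)_+^{n^2-2}$.
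\end{remark}

\section{Asymptotic behavior of $\kappa_D^2(\bA)$}

Raising the power of $x$ in \eqref{eq:g1} by one adds to $\gamma_1$ one factor close to $n$ and one factor close to $n^2$. This explains the scale $n^3$ in the following theorem, which is \cite[Theorem 4.1]{DMC}.

\begin{theorem}\label{th:lim1}
Fix $\alpha\ge0$ and $\mu>0$. As $n\to\infty$, the p.d.f.\ of $V=\kappa_D^2(\bA)/(\mu n^3)$ converges, at every $v>0$ and in $L^1(0,\infty)$, to
\begin{equation}\label{eq:lim1}
f_V^{(\alpha)}(v)=\frac{e^{-t}}{\mu v^2}\det\bigl[t\,G_{i,l}(t)\bigr]_{i,l=1,\ldots,\alpha},\qquad t=\frac1{\mu v}.
\end{equation}
In particular, the limit is a probability density, and $\kappa_D^2(\bA)$ is of order $n^3$.
\end{theorem}

\begin{proof}
By \eqref{eq:g1}, the variable $n^3u_1=1/(\mu V)$ has the p.d.f.
\[
h_n(t)=\sum_{\bj}w(\bj)\,\frac{\gamma_1(\bj)}{n^{3(\alpha+1+|\bj|)}}\;t^{\alpha+|\bj|}\Bigl(1-\frac t{n^2}\Bigr)_+^{N-2-\alpha-|\bj|}.
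\]
The number $\gamma_1(\bj)$ is a product of $\alpha+1+|\bj|$ factors that are asymptotic to $n$ and at most $m$, and equally many that are asymptotic to $n^2$ and at most $N$. So the fraction tends to $1$ for each $\bj$, and it is at most $2^{\alpha+1+|\bj|}$ as soon as $mN\le2n^3$.

Nonzero terms have $|\bj|\le\alpha m$, so the last exponent is $n^2+O(n)$ uniformly in $\bj$. Hence the last factor tends to $e^{-t}$, and for large $n$ it is at most $e^{-t/2}$ for all $t$ and $\bj$.

The terms are therefore dominated by $2^{\alpha+1}t^\alpha e^{-t/2}|w(\bj)|(2t)^{|\bj|}$. By Lemma~\ref{lem:series}, the sum of these bounds is finite for every $t$ and integrable over $(0,\infty)$. Dominated convergence and the same lemma give
\[
h_n(t)\longrightarrow t^\alpha e^{-t}\sum_{\bj}w(\bj)\,t^{|\bj|}=e^{-t}\det\bigl[t\,G_{i,l}(t)\bigr],
\]
pointwise and in $L^1$. The p.d.f.\ of $V$ is $h_n(1/(\mu v))/(\mu v^2)$, and this change of variable preserves $L^1$ distances.
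\end{proof}

The same series also yields the Toeplitz form of the limit that is familiar from \cite{FH,DN,AV}.

\begin{corollary}
The determinant in \eqref{eq:lim1} equals $\det[I_{l-i+2}(2\sqrt t)]_{i,l=1,\ldots,\alpha}$.
\end{corollary}

\begin{proof}
Write $\Delta(\bl+\bj)=\det\bigl[[l+j_l+1]_{i-1}\bigr]$ and sum over $j_l$ in the $l$th column. Then $\sum_\bj w(\bj)t^{|\bj|}$ is the determinant with entries
\[
\sum_{j\ge0}\frac{t^j}{j!\,(j+l-i+2)!}=t^{-(l-i+2)/2}I_{l-i+2}(2\sqrt t).
\]
The powers of $t$ factor out of the rows and columns and multiply to $t^{-\alpha}$.
\end{proof}

\section{Exact p.d.f.\ of $\kappa_E^2(\bA)$}

We now apply Lemma~\ref{lem:key} with two more variables $s_i$. In this section and the next, $\bl$ has the $\alpha+2$ entries $\ell_1=1$, $\ell_2=2$ and $\ell_{l+2}=l$ for $1\le l\le\alpha$. Define
\begin{align*}
\gamma_2(\bj)&=m^2(m^2-1)\,[N-1]_{4+|\bj|}\prod_{i=1}^{\alpha+2}[m-\ell_i]_{j_i},\\
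F(\tau,x,z)&=\sum_{\bj}w(\bj)\gamma_2(\bj)\,z^{j_1+j_2}x^{3+|\bj|}\,\tau_+^{N-5-|\bj|}.
\end{align*}

\begin{theorem}\label{th:exact2}
For $n\ge3$, the p.d.f.\ of $u_2=1/\kappa_E^2(\bA)$ is
\begin{equation}\label{eq:g2}
g_2(x)=\int_0^1\frac{z^2}{(1-z)^\alpha}\,F\bigl(1-(n-z)x,\,x,\,z\bigr)\,dz,\qquad x>0.
\end{equation}
Equivalently, $\kappa_E^2(\bA)$ has the p.d.f.\ $\xi^{-N}\int_0^1z^2(1-z)^{-\alpha}F(\xi-n+z,1,z)\,dz$ for $\xi>0$.
\end{theorem}

\begin{proof}
In \eqref{eq:u}, put $u_1=(1-z)x$, $u_2=x$ and $u_{k+2}=x+y_k$. The Jacobian is $x$, and $|\by|=1-(n-z)x$. Thus, with $M=n-2$ and $p=\alpha+2$,
\begin{equation}\label{eq:g2J}
g_2(x)=B\,x^{2\alpha+3}\int_0^1z^2(1-z)^\alpha J\bigl(1-(n-z)x;\,zx,zx,x,\ldots,x\bigr)\,dz .
\end{equation}
Factor $\Delta(\bs)=\Delta(s_1,s_2)\,\Delta(s_3,\ldots,s_p)\prod_{i\le2<k}(s_k-s_i)$ and apply \eqref{eq:rule} to each of the two groups of variables. At $\bs=(zx,zx,x,\ldots,x)$, the left side of \eqref{eq:diff} then equals $c_\alpha x^{2\alpha}(1-z)^{2\alpha}J(\tau;\bs)$. On the right side, $d=m-1$ and $\nu=N-5-|\bj|$, and
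\[
\frac{B\,c_mc_{m+2}}{c_\alpha}=(N-1)!\,\frac{c_{m+2}}{c_n}=(N-1)!\,m^2(m^2-1)\prod_{i=1}^{\alpha+2}(m-\ell_i)!.
\]
Consequently, for all real $\tau$, $x$ and $z$,
\begin{equation}\label{eq:FJ}
B\,x^{2\alpha+3}(1-z)^{2\alpha}J(\tau;zx,zx,x,\ldots,x)=F(\tau,x,z).
\end{equation}
Substituting this into \eqref{eq:g2J} proves \eqref{eq:g2}. The second formula follows because $F$ is homogeneous of degree $N-2$ in $(\tau,x)$.
\end{proof}

\section{Asymptotic behavior of $\kappa_E^2(\bA)$}

The next theorem is \cite[Theorem 6.1]{DMC}. The one new point in its proof is the factor $(1-z)^{-\alpha}$ in \eqref{eq:g2}, which prevents us from integrating term by term. We control it by comparison with the value at $z=2$.

\begin{theorem}\label{th:lim2}
Fix $\alpha\ge0$ and $\mu>0$. As $n\to\infty$, the p.d.f.\ of $V=\kappa_E^2(\bA)/(\mu n^3)$ converges, at every $v>0$ and in $L^1(0,\infty)$, to
\[
f_V^{(\alpha)}(v)=\frac{e^{-t}}{\mu^4v^5}\int_0^1\frac{z^2}{(1-z)^\alpha}\,\Phi(z,t)\,dz,\qquad t=\frac1{\mu v},
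\]
where
\[
\Phi(z,t)=\det\bigl[\,G_{i,1}(zt)\;\;G_{i,2}(zt)\;\;G_{i,1}(t)\;\cdots\;G_{i,\alpha}(t)\,\bigr]_{i=1,\ldots,\alpha+2}.
\]
In particular, the limit is a probability density, and $\kappa_E^2(\bA)$ is of order $n^3$.
\end{theorem}

\begin{proof}
Let $x=t/n^3$ and $\tau=1-(n-z)x$, with $0<z<1$. For $0<\zeta\le2$,
\[
n^{-3}F(\tau,x,\zeta)=\sum_{\bj}w(\bj)\,\frac{\gamma_2(\bj)}{n^{3(4+|\bj|)}}\;\zeta^{j_1+j_2}\,t^{3+|\bj|}\,\tau_+^{N-5-|\bj|}.
\]
The number $\gamma_2(\bj)$ has $4+|\bj|$ factors that are asymptotic to $n$ and at most $m+1$, and equally many that are asymptotic to $n^2$ and at most $N$. Nonzero terms have $|\bj|\le(\alpha+2)m$. As in the proof of Theorem~\ref{th:lim1}, the fraction therefore tends to $1$ and the last factor tends to $e^{-t}$. For large $n$ they are bounded by $2^{4+|\bj|}$ and $e^{-t/2}$, uniformly in $\bj$, $z$ and $t$. By dominated convergence and Lemma~\ref{lem:series},
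\[
n^{-3}F(\tau,x,z)\longrightarrow t^3e^{-t}\Phi(z,t),
\qquad
n^{-3}F(\tau,x,2)\le H(t):=16\,t^3e^{-t/2}\sum_{\bj}|w(\bj)|(4t)^{|\bj|},
\]
and $H$ is finite and integrable on $(0,\infty)$.

By its definition, $J(\tau;\bs)$ is nonnegative and nondecreasing in each $s_i$ on $[0,\infty)^p$. Using \eqref{eq:FJ} at $z$ and at $2$, we get
\[
0\le\frac{z^2}{(1-z)^\alpha}F(\tau,x,z)\le B\,x^{2\alpha+3}J(\tau;2x,2x,x,\ldots,x)=F(\tau,x,2).
\]
So $H(t)$ dominates the integrand of $n^{-3}g_2(t/n^3)$ in \eqref{eq:g2}. Hence the p.d.f.\ of $n^3u_2=1/(\mu V)$ converges, pointwise and in $L^1$, to
\[
t^3e^{-t}\int_0^1z^2(1-z)^{-\alpha}\Phi(z,t)\,dz .
\]
Changing variables to $v$ completes the proof, since $t^3/(\mu v^2)=1/(\mu^4v^5)$.
\end{proof}

\appendix
\section{The limiting series as a determinant}

The following lemma bounds the series met in Theorems \ref{th:lim1} and \ref{th:lim2} and converts it to the notation \eqref{eq:G}. The conversion is the one used in \cite{DMC}.

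\begin{lemma}\label{lem:series}
For every vector $\bl$ of $p$ positive integers there is a constant $C$ such that, for all $t,t_1,\ldots,t_p>0$,
\[
\sum_{\bj}|w(\bj)|\,t^{|\bj|}\le Ce^{2p\sqrt{2t}},
\qquad
\sum_{\bj}w(\bj)\prod_{k=1}^pt_k^{j_k}=\det\bigl[G_{i,\ell_k}(t_k)\bigr]_{i,k=1,\ldots,p}.
\]
\end{lemma}

\begin{proof}
Since $\Delta(\bl+\bj)$ is a polynomial in $\bj$, its modulus is at most $C2^{|\bj|}$. The bound follows from $\sum_j(2t)^j/(j!)^2\le e^{2\sqrt{2t}}$.

For the identity, write $\Delta(\bl+\bj)=\det[(\ell_k+j_k)^{i-1}]$ and sum over $j_k$ in the $k$th column. With $l=\ell_k$ and $t=t_k$, the $(i,k)$ entry becomes
\[
\sum_{j\ge0}\frac{(l+j)^{i-1}\,t^j}{j!\,(j+l+1)!}.
\]
This equals $G_{i,l}(t)$, because
\[
(l+j)^{i-1}=\sum_{a,q}\binom{i-1}{a}l^{\,i-1-a}\,\mathtt S_a^{(q)}[j]_q,
\qquad
\sum_{j\ge0}\frac{[j]_q\,t^j}{j!\,(j+l+1)!}=t^{(q-l-1)/2}I_{q+l+1}(2\sqrt t).\qedhere
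\]
\end{proof}

\end{document}
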